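\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ul}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\vl}{\mathfrak{v}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ta}{\tilde{\alpha}}

\begin{document}

\title[Vanishing ranges via the Sylow subgroup]
{Sharp vanishing ranges for finite groups of Lie type via the Sylow subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(\Fq)$ be a finite Chevalley group, where $q=p^r$, and let $k$ be a field of
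characteristic $p$. Bendel, Nakano and Pillen proved that $\opH^i(G(\Fq),k)=0$ for
$0<i<r(p-2)$. For large enough $p$ they also computed the first non-zero cohomology
group in types $A_n$ and $C_n$. We give a shorter proof of these results, with all
their exceptional cases, by counting monomials attached to a Sylow $p$-subgroup.
No cohomology of algebraic groups, Frobenius kernels or line bundles is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} %1.1
Let $G$ be a simple, simply connected algebraic group, split over $\Fp$, of rank $n$
and with Coxeter number $h$. Let $q=p^r$ and let $k$ be an algebraically closed field
of characteristic $p$. We are concerned with the least $D>0$ for which
$\opH^D(G(\Fq),k)\neq0$, and with the dimension of that group.

Lower bounds for $D$ go back to Quillen \cite{Q2}, Friedlander \cite{F} and Hiller
\cite{H}. For general linear groups, Friedlander and Parshall \cite{FP} obtained the
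bound $r(2p-3)$, whose sharpness was the subject of a conjecture of Barbu \cite{B}.
Bendel, Nakano and Pillen \cite{BNP1} proved that $D\geq r(p-2)$ when $p>h$, and later
removed the condition on $p$ \cite[Theorem 7.1.1]{BNP2}. In \cite{BNP1} they also found
the following values, for $p>h$. In type $A_n$ with $n\geq2$ and $r>1$ they assume $p>2h$.
\[
\begin{array}{l|c|c}
\text{root system} & D & \dim\opH^D(G(\Fq),k)\\ \hline
C_n,\ n\geq1 & r(p-2) & 1\\
A_n,\ n\geq 2,\ p=n+2 & r(p-2) & 2\\
A_2,\ 3\mid q-1 & r(2p-6) & 2\\
A_3,\ p>5 & r(2p-6) & 1\\
A_n,\ n\geq2,\ \text{all other cases} & r(2p-3) & 1
\end{array}
\]
They further showed that the bound of \cite{FP} is sharp for large $p$.
Their proof filters the $G$-module induced from $G(\Fq)$. It then applies the linkage
principle and the computation of Frobenius kernel cohomology by Andersen--Jantzen and
Kumar--Lauritzen--Thomsen, and ends with an analysis of alternating sums of partition
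functions.

The closest work to ours is that of Sprehn. He used the transfer to construct non-zero
classes in degree $r(2p-3)$, and in degree $r(p-2)$ for type $C_n$ \cite{S1}. Working in
the Sylow subgroup, he also computed the cohomology of general linear groups in degree
$r(2p-3)$ when $r=1$ or $p=2$ \cite{S2}. For the dimension in type $C_n$, and for the
sharp ranges and dimensions for special linear groups, the only earlier proof known to
us in rank $n\geq 2$ is that of \cite{BNP1}.

\subsection{} %1.2
We prove the general bound (Theorem 2.3), and the whole table together with the result on
general linear groups (Theorems 5.3 and 6.7). This recovers
\cite[Theorems 4.4(b), 5.3, 5.4, 6.13, 6.14, 6.15]{BNP1}, where the last is read for
matrices of size at least two. The auxiliary statements about rational cohomology in
\cite{BNP1} are neither used nor reproved.

Let $U(\Fq)$ be a Sylow $p$-subgroup, and let $C$ be the free graded-commutative algebra
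with one generator of degree $1$ and one of degree $2$ for each positive root. Each of
the following spaces is bounded in dimension by the next:
\[
\opH^i(G(\Fq),k),\qquad \opH^i(U(\Fq),k)^{T(\Fq)},\qquad
\opH^i(C^{\otimes r},\partial)^{T(\Fq)},\qquad \big((C^{\otimes r})^i\big)^{T(\Fq)}.
\]
The last space is the one used in \cite{Q2,FP,S2}, and it gives $D\geq r(p-2)$ in a few
lines. Our main addition is the third space, in which $\partial$ is an explicit
differential. In type $A_n$ the leading part of $\partial$ is a de Rham differential, so
the sharp bounds come from the Poincar\'e lemma and a count of monomials. Apart from
textbook facts, the only result quoted is Kostant's theorem for $GL_3$, which is needed
only for $SL_5$ in characteristic $11$.

Several ideas are borrowed. Pairing weights with a long coroot, summing around a cycle
of weights, and grouping adjacent terms of the sum all have counterparts in
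\cite[3.4, 4.3, 6.14]{BNP1}. Sections 4.1 and 4.2 are Sprehn's argument. The complex
$(C,\partial)$ arises as a Bockstein complex, for a different class of $p$-groups, in
\cite{BP,PR}. Filtering a simplicial group by a central series is a method of Curtis and
Quillen, and Step 2 of Section 3.2 is a standard argument (cf.\ \cite{L}, \cite{Q1},
\cite[Section 3]{PT}).

Section 2 contains the general vanishing range, and Section 3 introduces $\partial$.
The non-zero classes are constructed in Section 4. The matching upper bounds are proved
in Section 5 for symplectic and general linear groups, and in Section 6 for special
linear groups. Statements are referred to by the number of their subsection.

\section{A General Vanishing Range}

\subsection{Notation} %2.1
From now on $G$ is either as in Section 1.1 or is $GL_{n+1}$ with $n\geq1$. Set $\nu=1$
in the first case and $\nu=2$ in the second. We assume that $p$ is odd, since the range
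$0<i<r(p-2)$ is empty for $p=2$.

Let $T$ be a split maximal torus, with character lattice $X$, root system $\Phi$, root
lattice $Q$ and Weyl group $W$. Simple roots $\al_a$, fundamental weights $\omega_a$ and
coordinates $\epsilon_a$ are as in Bourbaki. The highest root is $\ta$, and $\hgt$ denotes
height. If there is only one root length, all roots are long. Let $B=UT$ be the Borel
subgroup of the \emph{positive} roots and $\ul=\operatorname{Lie}U$. Both $U$ and $\ul$
are defined over $\Z$. A weight is \emph{positive} if it is non-zero and is a
non-negative rational combination of simple roots. The group $T(\Fq)$ acts on cohomology
by pullback along $u\mapsto tut^{-1}$.

\subsection{Invariant Monomials} %2.2
The cohomology ring $\opH^\bullet(\Fq,k)$ is free graded-commutative on the homomorphisms
$x^{(j)}\colon a\mapsto a^{p^j}$, $0\leq j<r$, and their images $y^{(j)}$ under the
$k$-linear extension of the Bockstein. Accordingly, put
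\[
C=\Lambda(x_\al:\al\in\Phi^+)\otimes k[y_\al:\al\in\Phi^+],\qquad
\deg x_\al=1,\quad \deg y_\al=2 .
\]
We call $x_\al$ and $y_\al$ \emph{letters} and give both of them weight $\al$. Number the
factors of $C^{\otimes r}$ by $0\leq j<r$, and let $T(\Fq)$ act on the $j$th factor through
$p^j$ times the weight.

Since $U(\Fq)$ is a Sylow $p$-subgroup, restriction embeds $\opH^i(G(\Fq),k)$ in
\[
\opH^i(B(\Fq),k)=\opH^i(U(\Fq),k)^{T(\Fq)}.
\]
The group $U(\Fq)$ has a $T(\Fq)$-stable central series whose factors are the root
subgroups. By the Lyndon--Hochschild--Serre (LHS) spectral sequence, the dimension of
$\opH^i(B(\Fq),k)$ is therefore at most the number of invariant monomials of degree $i$ in
$C^{\otimes r}$.

Consider such a monomial, with $i>0$. Let its $j$th factor have degree $d_j$ and weight
$\ga_j$, and read $j$ modulo $r$. Set
$\mu_j=(q-1)^{-1}\sum_{t=0}^{r-1}p^t\ga_{j+1+t}$. Then
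\begin{equation}\label{carry}
\ga_j=p\mu_j-\mu_{j-1}.
\end{equation}
The torus acts on the monomial through $(q-1)\mu_{r-1}$, so invariance means that
$\mu_{r-1}\in X$. By \eqref{carry} and descending induction, every $\mu_j$ is a positive
weight in $X$.

\subsection{Degree Bounds} %2.3
Let $\|\mu\|$ be the maximum of $\langle\mu,\be^\vee\rangle$ over all long roots
$\be\in\Phi$. The long roots span $Q\otimes\mathbb{Q}$, so $\|\mu_j\|\geq1$. For
$GL_{n+1}$, the weight $\mu_j$ is a non-zero integer vector with coordinate sum zero, so
$\|\mu_j\|\geq2$. Thus $\|\mu_j\|\geq\nu$ in both cases.

Choose a long root $\be$ with $\langle\mu_j,\be^\vee\rangle=\|\mu_j\|$. Every root
$\al\neq\be$ has $\langle\al,\be^\vee\rangle\leq1$. Hence each letter contributes at most
its degree to $\langle\ga_j,\be^\vee\rangle$, except for $x_\be$, which contributes $2$
and occurs at most once. This gives
\begin{equation}\label{basic}
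d_j+1\ \geq\ \langle\ga_j,\be^\vee\rangle\ \geq\ p\|\mu_j\|-\|\mu_{j-1}\|.
\end{equation}
Summing over $j$, we find
\begin{equation}\label{sum}
i+r\ \geq\ (p-1)\sum_j\|\mu_j\|\ \geq\ r\nu(p-1).
\end{equation}
We have proved the following.

\begin{thm}
\begin{itemize}
\item[(a)] $\opH^i(G(\Fq),k)=0$ for $0<i<r(p-2)$.
\item[(b)] $\opH^i(GL_{n+1}(\Fq),k)=0$ for $0<i<r(2p-3)$.
\end{itemize}
\end{thm}

\section{Relating $U(\Fq)$ and $\ul$}

\subsection{The Differential} %3.1
Identify $C$ with $\Lambda(\ul^*)\otimes S(\ul^*)$, the Chevalley--Eilenberg complex of
$\ul$ with coefficients in $S(\ul^*)$. Its differential $\partial$ is a derivation of
degree one which preserves weights. We write $\opH^d(C)_\ga$ for the cohomology in degree
$d$ and weight $\ga$. In type $A_n$, with $ab$ standing for the root
$\epsilon_a-\epsilon_b$,
\begin{equation}\label{diff}
\partial x_{ac}=-\sum_{a<b<c}x_{ab}x_{bc},\qquad
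\partial y_{ac}=\sum_{a<b<c}(y_{ab}x_{bc}-x_{ab}y_{bc}).
\end{equation}

Let $\pi_a\colon U\to U$ be the Levi projection which kills the root subgroups of the
roots involving $\al_a$ and fixes the others. It acts on $C$ by setting the corresponding
letters equal to zero. The $\pi_a$ are idempotent, and they commute with one another and
with $T$.

\subsection{A Spectral Sequence} %3.2
The bound of Section 2.2 can be refined as follows.

\begin{prop}
There is a spectral sequence with first page $\opH^\bullet(C)^{\otimes r}$ which converges
to $\opH^\bullet(U(\Fq),k)$. It is compatible with $T(\Fq)$ and with the $\pi_a$.
\end{prop}

\begin{proof}
We resolve $U(\Fq)$ by torsion-free groups and pass to their Lie algebras. We work over
$\Fp$ and extend scalars at the end.

\emph{Step 1.} Let $\cO$ be the unramified extension of $\Z_p$ with residue field $\Fq$.
Let $R_m\subset\cO^{m+1}$ be the ring of tuples whose entries are all congruent modulo $p$.
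Then $U(R_m)$ is the $(m+1)$-fold fibre product of $U(\cO)$ over $U(\Fq)$. Let $K^{l,m}$ be
the space of locally constant functions $U(R_m)^l\to\Fp$. This is a double complex, with
the group coboundary in the $l$-direction. For fixed $l$ it is the \v{C}ech complex of the
surjection $U(\cO)^l\to U(\Fq)^l$. That map has a continuous section, so $K^{l,\bullet}$ is
a resolution of the space of functions on $U(\Fq)^l$. Hence the total complex of $K$
computes $\opH^\bullet(U(\Fq),\Fp)$.

\emph{Step 2.} Fix $m$ and let $A$ be the completed group algebra $\Fp[[U(R_m)]]$. Say that
$g\in U(R_m)$ has height $\geq s$ if it is a product of root elements for roots of height
$\geq s$. Let $F^w\subset A$ be the closed span of the products $(g_1-1)\cdots(g_t-1)$ in
which the heights add up to at least $w$. By the commutator formula, $g\mapsto g-1$
induces a surjection
\begin{equation}\label{pbw}
\mathcal U\big(\ul(R_m/p)\big)\longrightarrow\operatorname{gr}A
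\end{equation}
from the enveloping algebra over $\Fp$.

This map is bijective. Indeed, a $\Z_p$-basis of each root subgroup gives root elements
$u_1,\dots,u_N$ for which $(a_s)\mapsto u_1^{a_1}\cdots u_N^{a_N}$ is a homeomorphism
$\Z_p^N\to U(R_m)$. So the ordered monomials in the $u_s-1$ form a topological basis of
$A$. By surjectivity, those of total height $w$ span $F^w/F^{w+1}$. Since $F^w\to0$, it
follows that $F^w$ is the closed span of those of total height $\geq w$. Thus
\eqref{pbw} takes a Poincar\'e--Birkhoff--Witt basis to a basis.

Now $K^{l,m}$ is the continuous dual of $A^{\hat\otimes l}$. So $K$ has an increasing
filtration which is exhaustive and bounded below, and the associated spectral sequence
converges. For fixed $m$, the complex $\operatorname{gr}K^{\bullet,m}$ is the graded dual of
the bar complex of the enveloping algebra in \eqref{pbw}. Antisymmetrization maps it
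naturally and quasi-isomorphically to the Chevalley--Eilenberg complex. The first page is
therefore the total cohomology of the double complex $\Lambda^l(\ul(R_m/p)^*)$.

\emph{Step 3.} The ring $R_m$ has the $\cO$-basis $1,\eta_1,\dots,\eta_m$, where
$\eta_s=(0,\dots,0,p,\dots,p)$ begins with $s$ zeros. Since
$\eta_s\eta_t=p\eta_{\max(s,t)}$, we have
\[
\ul(R_m/p)=\gl\ltimes\gl^m,\qquad \gl:=\ul(\Fq),
\]
where the ideal $\gl^m$ is abelian and $\gl$ acts on it by the adjoint action. Modulo $p$,
the first face map kills $\eta_1$, the last kills $\eta_m$, and each of the others
identifies two consecutive $\eta_s$. So $\gl^\bullet$ is the nerve of the additive group
$\gl$, and our double complex is
\[
\Lambda(\gl^*)\otimes\Lambda(\gl^*)^{\otimes m}\qquad(m\geq0).
\]
This is the Chevalley--Eilenberg complex of $\gl$ with coefficients in the cobar complex
computing $\operatorname{Ext}_{\Lambda(\gl)}(\Fp,\Fp)=S(\gl^*)$. The part of that cobar
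complex of exterior degree $t$ is a direct summand. Its cohomology is $S^t(\gl^*)$,
concentrated at $m=t$. Hence the first page in total degree $i$ is
$\bigoplus_t\opH^{i-2t}(\gl,S^t(\gl^*))$. Finally, $\gl\otimes_{\Fp}k$ is the direct sum of
the $r$ Frobenius twists of $\ul$, so over $k$ we obtain $\opH^\bullet(C)^{\otimes r}$.

The $\pi_a$, and the Teichm\"uller lifts of the elements of $T(\Fq)$, act on $U$ over $\cO$
and preserve the height filtration. Every step is compatible with them.
\end{proof}

\section{Non-vanishing}

\subsection{The Transfer} %4.1
All our classes are detected by the following observation from \cite{S1}.

\begin{lem}
Let $A\leq P\leq G(\Fq)$, where $A$ is an elementary abelian $p$-group with exactly one
fixed point on $G(\Fq)/P$. Then every class in $\opH^\bullet(A,k)$ which extends to $P$
extends to $G(\Fq)$.
\end{lem}

\begin{proof}
Restriction from $A$ to a proper subgroup is surjective and the index is divisible by $p$,
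so the transfer from that subgroup to $A$ is zero. The double coset formula therefore gives
$\operatorname{res}_A\operatorname{tr}_P^{G(\Fq)}z=\operatorname{res}_Az$ for
$z\in\opH^\bullet(P,k)$.
\end{proof}

\subsection{Symplectic and General Linear Groups} %4.2
Let $G$ be $Sp_{2n}$ or $GL_{n+1}$, and put $e=\nu(p-1)/2$.

\begin{prop}[\cite{S1}]
If $p\geq h$, then $\opH^{r(2e-1)}(G(\Fq),k)\neq0$.
\end{prop}

\begin{proof}
The sum $J$ of the simple root vectors acts on the natural module as a single Jordan block
of size $h\leq p$. So $A=\{\exp(aJ):a\in\Fq\}$ is an elementary abelian subgroup of
$U(\Fq)$ which fixes only one complete flag. Let $\al$ be a long simple root. Inflate the
class $\prod_jx^{(j)}(y^{(j)})^{e-1}$ along the projection $U(\Fq)\to\Fq$ onto the root
subgroup of $\al$. The result has weight $(q-1)\nu\al/2\in(q-1)X$, so it extends to
$B(\Fq)$. It is non-zero on $A$, which the projection maps isomorphically onto $\Fq$.
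Now apply Lemma 4.1.
\end{proof}

\subsection{Special Linear Groups} %4.3
Let $G=SL_{n+1}$ with $n\geq2$, so that $h=n+1$.

\begin{prop}
\begin{itemize}
\item[(a)] If $p=n+2$, then $\dim\opH^{r(p-2)}(G(\Fq),k)\geq2$.
\item[(b)] If $n=3$ and $p>5$, then $\opH^{r(2p-6)}(G(\Fq),k)\neq0$.
\item[(c)] If $n=2$, $p>5$ and $3\mid q-1$, then $\dim\opH^{r(2p-6)}(G(\Fq),k)\geq2$.
\end{itemize}
\end{prop}

\begin{proof}
The diagonal subgroup of $GL_h(\Fq)$ acts on $\opH^\bullet(G(\Fq),k)$. Its characters
$(q-1)\omega_1$ and $(q-1)\omega_n$ are distinct, because $\omega_1-\omega_n\notin Q$. In
(a) and (c) it thus suffices to show that both characters occur.

(a), (b). Let $P=V\rtimes L\leq G(\Fq)$ be the stabilizer of the standard
$\ell$-dimensional subspace, where $\ell\in\{1,n\}$ in (a) and $\ell=2$ in (b). Its
unipotent radical $V$ is an $\Fq$-vector space of dimension $v=\ell(h-\ell)$, and $V$ fixes
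no other subspace of dimension $\ell$. Put
\[
f=\prod_{a\leq\ell<b}x_{ab}\ \text{ in (a)},\qquad
f=x_{13}x_{14}x_{23}x_{24}\,(y_{13}y_{24}-y_{14}y_{23})^{(p-5)/2}\ \text{ in (b)}.
\]
Then $L$ acts on $f$ by the character $(p-1)\omega_\ell$. So the product
$z=\prod_jf^{(j)}\in\opH^\bullet(V,k)$ of its Frobenius twists has weight
$(q-1)\omega_\ell$ and is $L$-invariant. By Lemma 4.1 it is enough to extend $z$ to $P$.

Scalar multiplication on $V$ gives an action of $\Fq^\times$ on $P$, and hence on the LHS
spectral sequence $\opH^a(L,\opH^b(V,k))$. Each term of $f$ has $m$ letters, where $m=p-2$
in (a) and $m=p-1$ in (b). So scalars act on $z$ with exponent $m(1+p+\dots+p^{r-1})$.
Suppose that a non-constant monomial in $\opH^\bullet(V,k)$, with $t_j$ letters in the
$j$th twist, has the same exponent modulo $q-1$. Repeatedly trade $p$ letters in twist $j$
for one in twist $j+1$. This lowers $\sum t_j$, and by uniqueness of base $p$ expansions it
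ends at $(m,\dots,m)$. So the monomial has at least $rm$ letters, and its degree is at
least $r(2m-v)=\deg z$. Hence the differentials of $z$ into the rows $0<b<\deg z$ vanish.
The differential into the row $b=0$ vanishes because the extension splits.

(c). In terms of matrix entries,
$\xi(g,g')=g_{12}g'_{13}+\frac12g_{12}^2g'_{23}$ is a $2$-cocycle on $U(\Fq)$ of weight
$2\al_1+\al_2$. With $J$ as in Section 4.2, the elementary abelian group
$A=\{\exp(aJ+bJ^2):a,b\in\Fq\}$ fixes only one flag. On $A$ we have
\[
\xi=ab'+\tfrac16\big((a+a')^3-a^3-a'^3\big),
\]
which is cohomologous to the cup product of the homomorphisms $a$ and $b$.

As $q\equiv1\pmod 3$, there are two sequences $(\mu_j)_{j\in\Z/r}$ in
$\{\omega_1,\omega_2\}$ with $p\mu_j-\mu_{j-1}\in Q$, one for each value of $\mu_{r-1}$.
Write $p\mu_j-\mu_{j-1}=(s_j+2)\al_1+(t_j+1)\al_2$. Both coefficients are integers
$\geq(p-2)/3>1$, and their sum is $p-1$. So $s_j,t_j\geq0$ and $s_j+t_j=p-4$. Consider
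\[
\prod_j\big(\xi\,y_{12}^{s_j}\,y_{23}^{t_j}\big)^{(j)}\in\opH^{r(2p-6)}(U(\Fq),k),
\]
where $y_{12}$ and $y_{23}$ are inflated from the simple root subgroups. This class has
weight $(q-1)\mu_{r-1}$, so it extends to $B(\Fq)$, and it restricts to a non-zero monomial
on $A$. By the proof of Lemma 4.1 its transfer, which has the same weight, is non-zero.
\end{proof}

\section{Type $C_n$ and the General Linear Group}

In this section $G$ is $Sp_{2n}$ or $GL_{n+1}$, and $p\geq h$. As before $e=\nu(p-1)/2$,
so that $n\leq e<p$.

\subsection{Monomials of Lowest Degree} %5.1
Take an invariant monomial of degree $r(2e-1)$ in $C^{\otimes r}$. Equality must hold
throughout \eqref{basic} and \eqref{sum}, so $\|\mu_j\|=\nu$ and $d_j=2e-1$ for all $j$.
Moreover, for each long root $\be$ with $\langle\mu_j,\be^\vee\rangle=\nu$, we have
$\langle\mu_{j-1},\be^\vee\rangle=\nu$, and the $j$th factor has the form
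\begin{equation}\label{shape}
x_\be\,y_\be^t\cdot\big(\text{a product of letters $x_\al$ with }
\langle\al,\be^\vee\rangle=1\big).
\end{equation}
In particular, no two such roots $\be$ are orthogonal. The condition $\|\mu_j\|=\nu$
forces the coordinates of $\mu_j$ to lie in $\{0,\pm1\}$. If more than $\nu$ of them were
non-zero, there would be two orthogonal choices of $\be$. Hence $\mu_j=\nu\be/2$. Since
$\langle\mu_{j-1},\be^\vee\rangle=\nu$, the root $\be$ does not depend on $j$. We conclude
that $\ga_j=e\be$ for all $j$, for a single long positive root $\be$.

\subsection{Reducing to the Highest Root} %5.2
Define an idempotent $\theta$ by
\[
\theta=1-\pi_1^*\ \text{ for }Sp_{2n},\qquad
\theta=(1-\pi_1^*)(1-\pi_n^*)\ \text{ for }GL_{n+1}.
\]
A long positive root $\be\neq\ta$ does not involve $\al_1$ in the first case, and misses
$\al_1$ or $\al_n$ in the second. So $\theta$ kills every monomial of Section 5.1 with
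$\be\neq\ta$.

\begin{lem}
For $i>0$, the map $\theta$ is injective on the subspace $\opH^i(G(\Fq),k)$ of
$\opH^i(U(\Fq),k)$.
\end{lem}

\begin{proof}
For $n=1$ the homomorphism $\pi_1$ is trivial, and $\theta$ is the identity in positive
degrees. Let $n>1$, and let $G'$ be the subgroup $Sp_{2n-2}$ or $GL_n$ obtained by omitting
the coordinate $\epsilon_2$. Restriction to $U\cap G'$ intertwines $\theta$ with the
corresponding idempotent for $G'$. So if $\theta z=0$, then by induction $z$ vanishes on
$G'(\Fq)$, and hence on all its conjugates. Each projection occurring in $\theta$ has its
image inside such a conjugate, and so kills $z$. Therefore $z=\theta z=0$.
\end{proof}

\subsection{A Sharp Bound for all $r$} %5.3
By Proposition 3.2 and the last two sections,
\[
\dim\opH^{r(2e-1)}(G(\Fq),k)\leq\big(\dim\opH^{2e-1}(C)_{e\ta}\big)^r .
\]
Let $\Psi$ be the set of the $2n-2$ roots $\al$ with $\langle\al,\ta^\vee\rangle=1$. As in
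\eqref{shape}, a cocycle in $C$ of degree $2e-1$ and weight $e\ta$ has the form
\[
z=\sum_{t=0}^{e-1}x_{\ta}\,y_{\ta}^t\,f_t,\qquad
f_t\in\Lambda^{2(e-1-t)}(x_\al:\al\in\Psi).
\]
We have $\partial y_{\ta}=\sum_{\al\in\Psi}N_\al x_\al y_{\ta-\al}$ with structure
constants $N_\al\in\{\pm1,\pm2\}$, while no $\partial x_\al$ involves a letter $y$. The
coefficient of $y_{\ta}^{t-1}y_{\ta-\al}$ in $\partial z=0$ shows that $x_\al f_t=0$ for all
$\al\in\Psi$ and all $t>0$. So for $t>0$, either $f_t=0$ or $f_t$ has the top degree $2n-2$.
The same holds for $f_0$, whose degree is $2e-2\geq2n-2$. Hence $z$ is a multiple of
$x_{\ta}y_{\ta}^{e-n}\prod_{\al\in\Psi}x_\al$. Together with Theorem 2.3 and
Proposition 4.2, this proves the following.

\begin{thm}
\begin{itemize}
\item[(a)] If $p>2n$, then $\opH^i(Sp_{2n}(\Fq),k)$ is zero for $0<i<r(p-2)$ and is
one-dimensional for $i=r(p-2)$.
\item[(b)] If $p\geq n+1$, then $\opH^i(GL_{n+1}(\Fq),k)$ is zero for $0<i<r(2p-3)$ and is
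one-dimensional for $i=r(2p-3)$.
\end{itemize}
\end{thm}

\section{Type $A_n$, $n\geq2$}

In this section $G=SL_h$, where $h=n+1\geq3$, and $p>h$.

\subsection{Comparison with $GL_h$} %6.1
By \eqref{carry}, $\mu_{j-1}\equiv p\mu_j\pmod Q$. So either all of the $\mu_j$ lie in $Q$
or none does. In the first case the monomial is fixed by the diagonal subgroup of
$GL_h(\Fq)$, and the fixed points of that subgroup on $\opH^i(G(\Fq),k)$ are
$\opH^i(GL_h(\Fq),k)$.

To handle the second case, call $(\mu_j,d_j)_{j\in\Z/r}$ an \emph{admissible sequence} of
degree $i=\sum d_j$ if the $\mu_j$ are positive weights in $X\setminus Q$ and
\[
\bigotimes_j\opH^{d_j}(C)_{\ga_j}\neq0,\qquad\text{where }\ga_j=p\mu_j-\mu_{j-1}.
\]
Let $E(i)$ be the sum of the dimensions of these spaces over all admissible sequences of
degree $i$. Proposition 3.2 gives, for $i>0$,
\begin{equation}\label{compare}
0\leq\dim\opH^i(G(\Fq),k)-\dim\opH^i(GL_h(\Fq),k)\leq E(i).
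\end{equation}
It remains to bound $E(i)$. The phrase ``by symmetry'' will refer to the diagram
automorphism of $\ul$, which acts on the complex $C$.

\subsection{Counting Letters} %6.2
Write a weight as a vector $\mu=(\mu(1),\dots,\mu(h))$ with coordinate sum zero. For
$S\subset\{1,\dots,h\}$ put $\mu(S)=\sum_{a\in S}\mu(a)$. Let $|\mu|=\max_S\mu(S)$, the sum
of the positive coordinates. Let $N(S)$ be the number of pairs $a<b$ with $a\in S$ and
$b\notin S$. A monomial of weight $\ga$ has at least $\ga(S)$ letters indexed by such
pairs, and at most $N(S)$ of these have degree one. So its degree $d$ satisfies
\begin{equation}\label{cut}
d\geq2\ga(S)-N(S).
\end{equation}

For an admissible sequence of degree $i$, define
\[
\kappa_j=d_j-2|\mu_j|+2|\mu_{j-1}|,\qquad\text{so that}\quad\sum_j\kappa_j=i.
\]
Let $S_j=\{a:\mu_j(a)>0\}$. The coordinates of a weight differ by integers, so
\[
N(S_j)\leq\sum_{a\in S_j,\ b\notin S_j}(\mu_j(a)-\mu_j(b))=h|\mu_j|.
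\]
Since $\ga_j(S_j)\geq p|\mu_j|-|\mu_{j-1}|$, inequality \eqref{cut} yields
\begin{equation}\label{cost}
\kappa_j\ \geq\ 2(p-1)|\mu_j|-N(S_j)\ \geq\ (2p-2-h)|\mu_j|.
\end{equation}

\begin{lem}
Let $\mu\equiv\omega_\ell\pmod Q$ with $1\leq\ell\leq n$. Then
$|\mu|\geq|\omega_\ell|=\ell(h-\ell)/h$. If $\mu\notin W\omega_\ell$, then also
$|\mu|\geq2n/h$.
\end{lem}

\begin{proof}
The coordinates of $\mu$ lie in $-\ell/h+\Z$. If $s$ of them are positive, then $h|\mu|$ is
at least $s(h-\ell)$ and at least $(h-s)\ell$. If $s>\ell$, then $\ell<n$ and
$h|\mu|\geq(\ell+1)(h-\ell)\geq2n$. The case $s<\ell$ follows on replacing $\mu$ by $-\mu$.
If $s=\ell$, then $|\mu|-|\omega_\ell|$ is a non-negative integer, which is zero only for
$\mu\in W\omega_\ell$. Finally, $|\omega_\ell|+1>2n/h$.
\end{proof}

A positive weight has $\mu(1)\geq0\geq\mu(h)$, so the only positive weights in
$W\omega_1\cup W\omega_n$ are $\omega_1$ and $\omega_n$. By the lemma, each $\mu_j$ is of one
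of three kinds:
\begin{itemize}
\item an \emph{end} weight $\omega_1$ or $\omega_n$, with $|\mu_j|=n/h$ and
$\hgt\mu_j=n/2$;
\item a \emph{middle} weight, meaning that $n=3$, $\mu_j\in W\omega_2$ and $|\mu_j|=1$, or
that $n=4$, $\mu_j\in W\omega_2\cup W\omega_3$ and $|\mu_j|=6/5$;
\item a \emph{large} weight, with $|\mu_j|\geq4/3$.
\end{itemize}
For a middle weight with $n=3$, inequality \eqref{cost} gives
\begin{equation}\label{mid}
\kappa_j\geq2p-2-N(S_j)\geq2p-6,\quad\text{with equality only if }\mu_j=\omega_2.
\end{equation}

\subsection{The Poincar\'e Lemma} %6.3
For end weights \eqref{cost} is too weak, and we use the differential. Call a monomial of
$C$ \emph{reduced} if, for each $1\leq a\leq n$, one of the following holds:
\begin{itemize}
\item[(I)] it contains no $y_{ac}$ and no $x_{a+1,c}$ with $c>a+1$;
\item[(II)] it contains some $x_{a+1,c}$, but does not contain $y_{a,a+1}$.
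\end{itemize}

\begin{lem}
Suppose that each simple root has coefficient less than $p$ in $\ga$. Then
$\dim\opH^d(C)_\ga$ is at most the number of reduced monomials of degree $d$ and weight
$\ga$.
\end{lem}

\begin{proof}
Give every $x_{ab}$ grade $1$, give $y_{a,a+1}$ grade $a$, and give $y_{ac}$ grade $a+1$ for
$c>a+1$. By \eqref{diff}, $\partial$ is the sum of terms which raise the grade and of the
derivation $\partial_0$ given by
\[
\partial_0y_{ac}=y_{a,a+1}x_{a+1,c}\quad(c>a+1),\qquad
\partial_0=0\ \text{ on all other letters}.
\]
So it suffices to bound the cohomology of $\partial_0$. We have
\[
(C,\partial_0)=\Lambda(x_{12},\dots,x_{1h})\otimes
\bigotimes_{a=1}^n\big(k[y_{a,a+1}]\otimes\Omega_a\big).
\]
Here $\Omega_a$ is the polynomial de Rham complex in the variables $y_{ac}$, $c>a+1$, with
$dy_{ac}=x_{a+1,c}$, and $\partial_0$ acts on the $a$th factor as $y_{a,a+1}d$. Each letter
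of $\Omega_a$ involves $\al_{a+1}$. So only the parts of $\Omega_a$ with $t<p$ letters
contribute to the weight $\ga$. The part with $t=0$ gives (I). For $0<t<p$ the de Rham
complex is exact, by contraction with the Euler vector field. The cohomology of
$y_{a,a+1}d$ is then the space of exact forms, with no factor $y_{a,a+1}$. This gives (II).
\end{proof}

\begin{cor}
\begin{itemize}
\item[(a)] Suppose that $\ga(1)<p$ and that $\ga(c)<0$ for all $c>1$. Then $\opH^d(C)_\ga$ is
zero for $d<2\hgt\ga-n^2$, and has dimension at most one for $d=2\hgt\ga-n^2$.
\item[(b)] If $n=3$, then $\dim\opH^{2p-6}(C)_{(p-1)\omega_2}\leq1$.
\end{itemize}
\end{cor}

\begin{proof}
The coefficient of $\al_a$ in $\ga$ is $\ga(1)+\dots+\ga(a)$, so the lemma applies in both
parts.

(a) Suppose that a reduced monomial of weight $\ga$ satisfies (II) for some $a$, and take
the least such $a$. The only letter with second index $a+1$ that can occur is
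$x_{1,a+1}$, while some letter with first index $a+1$ does occur. Then $\ga(a+1)\geq0$, a
contradiction. So (I) holds for all $a$, and only the letters $x_{1c}$ and $y_{a,a+1}$
occur. Thus $2\hgt\ga-d$ is the sum of $2c-3$ over the $x_{1c}$ that occur. This is at most
$n^2$. In case of equality all the $x_{1c}$ occur, and $\ga$ determines the monomial.

(b) Equality holds in \eqref{cut} for $S=\{1,2\}$. So a monomial of this degree and weight
is $x_{13}x_{14}x_{23}x_{24}(y_{13}y_{24})^s(y_{14}y_{23})^t$ with $s+t=(p-5)/2$. If it is
reduced, then (I) holds for $a=2$, and $s=0$.
\end{proof}

\subsection{The Case: $p>2h$} %6.4
Put $\delta=2p-6$ if $n\leq3$, and $\delta=2p-3$ if $n\geq4$.

\begin{prop}
Suppose that $p>2h$. Then $E(i)=0$ for $i<r\delta$. Moreover, $E(r\delta)$ is at most $2$ if
$n=2$, at most $1$ if $n=3$, and zero if $n\geq4$.
\end{prop}

\begin{proof}
Fix an admissible sequence of degree $i$. Sequences with $n=4$ and $p\in\{11,13\}$ which
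contain a middle weight are postponed to Section 6.5. Since $h\leq(p-1)/2$, inequality
\eqref{cost} gives
\begin{equation}\label{crude}
\kappa_j\geq\tfrac32(p-1)|\mu_j|.
\end{equation}
If $\mu_j=\omega_1$ and $|\mu_{j-1}|<2$, then $\ga_j(1)<p$, and $\ga_j(c)<2-p/h<0$ for
$c>1$. By Corollary 6.3(a) and symmetry,
\begin{equation}\label{endwt}
d_j\geq n(p-n)-2\hgt\mu_{j-1}\quad\text{if $\mu_j$ is an end weight and }|\mu_{j-1}|<2.
\end{equation}
Pair $j$ with $j-1$ whenever $\mu_j$ is an end weight and $\mu_{j-1}$ is not. These pairs are
disjoint. We estimate the unpaired terms and the pairs in $i=\sum\kappa_j$.

\smallskip\noindent
\emph{Case 1: $j$ is unpaired and $\mu_j$ is large.} Here $\kappa_j\geq2p-2>\delta$ by
\eqref{crude}.

\smallskip\noindent
\emph{Case 2: $j$ is unpaired and $\mu_j$ is a middle weight.} If $n=3$, then
$\kappa_j\geq\delta$ by \eqref{mid}. If $n=4$, then $p\geq17$, and \eqref{cost} gives
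$\kappa_j\geq\frac65(2p-7)>\delta$.

\smallskip\noindent
\emph{Case 3: $j$ is unpaired and $\mu_j$ is an end weight.} Then $\mu_{j-1}$ is also an end
weight, and $\kappa_j=d_j\geq n(p-h)$ by \eqref{endwt}. This bound equals $\delta$ for $n=2$,
equals $3p-12>\delta$ for $n=3$, and exceeds $2p$ for $n\geq4$.

\smallskip\noindent
\emph{Case 4: $\{j-1,j\}$ is a pair.} We claim that $\kappa_{j-1}+\kappa_j>2\delta$. Put
$m=|\mu_{j-1}|$. If $m\geq2$, then by \eqref{crude} the sum is at least
$\frac32(p-1)(2+\frac23)=4p-4$. Let $m<2$. Each simple root has coefficient at most $m$ in
$\mu_{j-1}$, so $\hgt\mu_{j-1}\leq nm$. Using \eqref{cost} for $\kappa_{j-1}$ and
\eqref{endwt} for $\kappa_j$, we get
\begin{equation}\label{pair}
\kappa_{j-1}+\kappa_j>n(p-n)-2+(2p-3n-1)m.
\end{equation}
If $m\geq4/3$, then since $p\geq2n+3$ the right side is at least
$4p+n^2-\frac{11}3(n+2)$. This exceeds $4p-12$ for $n\leq3$, and is at least $4p-6$ for
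$n\geq4$. Otherwise $\mu_{j-1}$ is a middle weight. For $n=3$ the right side is
$5p-21>4p-12$. For $n=4$ it exceeds $4p-4$ whenever $p\geq13$ and $m\geq6/5$. This proves
the claim.

\smallskip
Hence $i\geq r\delta$, and equality is possible in only two situations. In the first, $n=2$
and all the $\mu_j$ are end weights. The sequence $(\mu_j)$ is then determined by $\mu_0$,
because $\mu_{j-1}\equiv p\mu_j\pmod Q$. In the second, $n=3$ and all the $\mu_j$ equal
$\omega_2$. In both situations $d_j=\delta$ for all $j$, and
$\dim\opH^{d_j}(C)_{\ga_j}\leq1$ by Corollary 6.3.
\end{proof}

\subsection{The Case: $n=4$ and $p=11$ or $13$} %6.5
We finish the proof of Proposition 6.4 by showing that $i>r\delta$ for the postponed
sequences.

Let $p=13$, so that $\delta=23$. The estimates in Cases 1, 3 and 4 give an average of at
least $24$ for each index, and Case 2 gives $\kappa_j\geq22.8$. Since
$\mu_{j-1}\equiv3\mu_j\pmod Q$, consecutive weights are never both middle weights. Hence
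$i\geq r(24+22.8)/2>23r$.

Let $p=11$, so that $\delta=19$. All the $\mu_j$ are congruent modulo $Q$, and by symmetry we
may assume that they are congruent to $\omega_2$. By Lemma 6.2 and \eqref{cost},
$\kappa_j\geq18$ if $\mu_j$ is a middle weight, and $\kappa_j\geq24$ otherwise. Pair each
middle weight with its predecessor if the latter is not a middle weight. As $18+24>38$, it
suffices to show that $d_j\geq20$ when $\mu_{j-1}$ and $\mu_j$ both lie in $W\omega_2$, in
which case $\kappa_j=d_j$.

If $\mu_{j-1}\neq\mu_j$, then $\ga_j(S_j)\geq13$, and $d_j\geq20$ by \eqref{cut}. Otherwise
$\ga_j=10\mu_j$, and positivity leaves two possibilities.

\smallskip
(i) $\ga_j=(6,-4,6,-4,-4)$. By \eqref{cut} with $S=\{1,3\}$, the only monomial of this
weight and of degree at most $19$ is
$x_{12}x_{14}x_{15}x_{34}x_{35}\,y_{12}^3y_{34}^2y_{35}^2$. It is not a cocycle, because of
the term $y_{34}x_{45}$ in $\partial y_{35}$.

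\smallskip
(ii) $\ga_j=(6,6,-4,-4,-4)$. A monomial of this weight has exactly $12$ letters with indices
$a\leq2<c$, and at least six of them are letters $y$. If its degree is at most $19$, then at
most seven of them are letters $y$, and there is at most one further letter. Each
$c\in\{3,4,5\}$ is the second index of at least four letters. Therefore
\begin{equation}\label{cols}
\text{the monomial contains $y_{1c}$ or $y_{2c}$ for each }c\in\{3,4,5\}.
\end{equation}
Let $\vl\subset\ul$ be the subalgebra on the indices $3,4,5$, and let
$M=k[y_{ac}:a\leq2<c]$. Write $C=\Lambda(\vl^*)\otimes M\otimes M'$, where $M'$ is generated
by the remaining letters. Filter $C$ by the number of letters $x$ in $M'$, and then filter the
$\vl$-module $M'$ with trivial quotients. This bounds $\opH^\bullet(C)$ by
$\opH^\bullet(\vl,M)\otimes M'$ in each degree and weight.

In polynomial degrees at most $7<p$, the $GL_3$-module $M=S(k^3)\otimes S(k^3)$ decomposes
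as in characteristic zero. By Pieri's rule it is a direct sum of simple modules $L(\la)$
with $\la=(\la_1,\la_2,0)$. We now quote Kostant's theorem in characteristic $p$
(\cite{PT}, \cite[Theorem 4.2.1]{UGA}): if $\la_1-\la_3+2\leq p$, then
$\opH^\bullet(\vl,L(\la))$ has a basis indexed by the permutations $w$ of three letters, and
the class indexed by $w$ is represented by a monomial of $\Lambda(\vl^*)$ tensored with a
vector of weight $w\la$. Here every $w\la$ has a zero coordinate, which is incompatible with
\eqref{cols}. So $d_j\geq20$, and Proposition 6.4 is proved.

\subsection{The Case: $p<2h$} %6.6
Only two situations have to be considered.

\begin{prop}
\begin{itemize}
\item[(a)] If $p=h+1$, then $E(i)=0$ for $i<r(p-2)$, and $E(r(p-2))\leq2$.
\item[(b)] If $r=1$ and $h+1<p<2h$, then the conclusions of Proposition 6.4 hold.
\end{itemize}
\end{prop}

\begin{proof}
(a) By \eqref{cost}, $\kappa_j\geq h|\mu_j|\geq n=p-2$, with equality only for end weights.
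All the $\mu_j$ are congruent modulo $Q$. So in degree $rn$ they all equal $\omega_1$ or all
equal $\omega_n$, and $d_j=n$. The only monomial of degree $n$ and weight $h\omega_1$ is
$x_{12}\cdots x_{1h}$. The weight $h\omega_n$ is handled by symmetry.

(b) There is a single weight $\mu$, and $i\geq(2p-2-h)|\mu|$. If $|\mu|\geq2$, then
$i\geq2p-2$. Suppose that $|\mu|<2$. By symmetry we may assume that $\mu\equiv\omega_\ell$
with $\ell\leq h/2$. Then $\ell(h-\ell)<2h$, so $\ell\leq3$. Since $(p-1)\mu\in Q$, the
number $h$ divides $\ell(p-1)$. It does not divide $p-1$, so $\gcd(\ell,h)>1$.

If $\ell=3$, this forces $h=6$ and $p=11$, and $i\geq21>\delta$. If $\ell=2$, then
$2(p-1)=3h$, so $4\mid h$ and $i\geq4h-8$. For $h\geq8$ this is at least $3h=2p-2$. For
$h=4$ we have $p=7$ and $i\geq8|\mu|\geq8=\delta$. By \eqref{mid}, equality forces
$\mu=\omega_2$, and Corollary 6.3(b) gives $E(\delta)\leq1$.
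\end{proof}

\subsection{Summary} %6.7
The upper bounds now match the classes of Section 4.

\begin{thm}
Let $G=SL_{n+1}$ with $n\geq2$ and $p>n+1$. If $r>1$, assume that $p>2(n+1)$ or that
$p=n+2$. Then $\opH^i(G(\Fq),k)=0$ for $0<i<D$, where $D$ and $\opH^D(G(\Fq),k)$ are as
follows.
\begin{itemize}
\item[(a)] If $p=n+2$, then $D=r(p-2)$ and $\opH^D(G(\Fq),k)\cong k\oplus k$.
\item[(b)] If $n=2$ and $3\mid q-1$, then $D=r(2p-6)$ and $\opH^D(G(\Fq),k)\cong k\oplus k$.
\item[(c)] If $n=3$ and $p>5$, then $D=r(2p-6)$ and $\opH^D(G(\Fq),k)\cong k$.
\item[(d)] In all other cases, $D=r(2p-3)$ and $\opH^D(G(\Fq),k)\cong k$.
\end{itemize}
\end{thm}

\begin{proof}
In (a)--(c) we have $D<r(2p-3)$, so the term for $GL_h$ in \eqref{compare} vanishes for
$0<i\leq D$. The vanishing range and the upper bound in degree $D$ follow from Propositions
6.4 and 6.6. The lower bound is Proposition 4.3; note that the hypotheses force $p>5$ in (b).

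In (d) we have $E(i)=0$ for $i\leq D$. For $n\geq4$ this follows from Propositions 6.4 and
6.6. For $n=2$ and $3\nmid q-1$ there are no admissible sequences, because
$(q-1)\mu_j\in Q$ implies $\mu_j\in Q$. Now \eqref{compare} and Theorem 5.3(b) complete the
proof.
\end{proof}

\end{document}
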